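\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\pl{\partial}
\newcommand\ld{\lambda}
\newcommand\Om{\mathcal{D}}
\newcommand\Ta{\Theta}
\newcommand\CS{\mathcal{S}}
\newcommand\BR{\mathbb{R}}
\newcommand\dd{{\mathrm d}}
\newcommand\sdf{\mathrm{I}\!\mathrm{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title[Regularity and Uniqueness of Minimal Graphs]{Regularity and Uniqueness of Minimal Graphs\\ Beyond the Comass Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

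\begin{document}

\begin{abstract}
The Tsai--Wang form of a minimal graph $F:\Om\subset\BR^n\to\BR^m$ is a calibration exactly when $\sum_i\ld_i^2/(1+\ld_i^2)\leq1$, where the $\ld_i$ are the singular values of $\dd F$. This condition becomes more restrictive as the rank grows. We obtain its two main consequences under hypotheses that do not involve the rank.

First, we determine the largest slope, valid in all dimensions, for which the form is at most one on every graphical plane of slope at most $M$. It follows that the Lawson--Osserman conjecture holds for all length-decreasing maps. For maps of rank $r$ with a fixed Lipschitz bound, it holds up to $2$-dilation of order $r^{-1/2}$.

Second, we prove a two-point maximum principle for a minimal submanifold and a stationary varifold. A minimal graph over a ball with Lipschitz constant at most $1/\sqrt3$ contains every compact stationary varifold with the same boundary. For any Lipschitz constant $\ld<1$, the same holds after shrinking the ball by the factor $\sqrt{1-\ld^2}$.
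\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The area of the graph $\Gamma_F$ of a map $F:\Om\subset\BR^n\to\BR^m$ is $\int_\Om v(\dd F)$, where
\[
 v(A)=\sqrt{\det(I+A^TA)}.
\]
A locally Lipschitz map is a \emph{weak solution} of the minimal graph system if
\begin{equation}\label{eq:weak}
 \int_\Om\langle P(\dd F),\dd\varphi\rangle=0
 \quad\text{for all }\varphi\in C_c^\infty(\Om;\BR^m),
 \qquad P=Dv.
\end{equation}
When $m=1$, weak solutions are analytic, and their graphs minimize area over convex domains. Lawson and Osserman \cite{LO} showed that both statements fail in higher codimension. They conjectured \cite[Conjecture~2.1]{LO} that the graph of a weak solution is nevertheless stationary under all ambient variations. Hirsch, Mooney and Tione \cite{HMT} proved this for $n=2$; see Dimler \cite{Dimler} for conditional results in higher dimensions.

Let $\ld_1\geq\ld_2\geq\cdots$ be the singular values of $\dd F$, and let $r$ be its rank. Tsai and Wang \cite{TW} constructed an $n$-form $\Ta(F)$ that restricts to the volume form of $\Gamma_F$ and is closed when $\Gamma_F$ is minimal. Under bounds on the $2$-dilation $\ld_1\ld_2$ that make it a calibration in the sense of \cite{HL}, they showed that $\Gamma_F$ is area-minimizing and that the Lawson--Osserman conjecture holds. Chen and Lien \cite{CL} then proved that $\Ta(F)$ has comass one if and only if
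\begin{equation}\label{eq:CL}
 \CS(\ld):=\sum_i\frac{\ld_i^2}{1+\ld_i^2}\leq1.
\end{equation}
The largest bound on the $2$-dilation that implies \eqref{eq:CL} is $1/(r-1)$, and the largest bound on $\ld_1$ is $1/\sqrt{r-1}$. We ask whether regularity and minimality really require such dependence on $r$.

Our first result concerns the comass on a smaller set of planes. Write $\Ta_A$ for the form at a point where $\dd F=A$, and $\|A\|$ for the operator norm. For $M\geq1$, define the \emph{restricted comass}
\[
 \|\Ta_A\|_M=\sup\{\Ta_A(\Gamma_B):\|B\|\leq M\},
\]
where $\Gamma_B$ is oriented by projection to $\BR^n$. Put $\ell(t)=\frac12\log(1+t^2)$, and let $\mu(M)$ be the unique $\mu\in(0,1]$ with
\begin{equation}\label{eq:mu}
 \ell(\mu)+\ell'(\mu)(M-\mu)=\ell(M).
\end{equation}
Then $\mu(1)=1$ and $\mu(M)\geq\log(1+M^2)/(2M)$.

\begin{thm}\label{thm:comass}
Let $M\geq1$ and $0\leq\ld\leq M$. The inequality $\|\Ta_A\|_M\leq1$ holds for all matrices $A$, of all sizes, with $\|A\|\leq\ld$ if and only if $\ld\leq\mu(M)$.
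\end{thm}

The restricted comass is enough to control horizontal variations. This gives the following regularity theorem.

\begin{thm}\label{thm:LO}
Let $F:\Om\subset\BR^n\to\BR^m$ be a weak solution with $\|\dd F\|\leq M$ almost everywhere, where $M\geq1$. Suppose that at almost every point
\begin{equation}\label{eq:alternative}
 \ld_1\leq\mu(M)\qquad\text{or}\qquad\CS(\ld)\leq1.
\end{equation}
Then $\Gamma_F$ is stationary and $F$ is real analytic. If $\Om$ is bounded, then $F$ has the least area among all maps $G$ with $\|\dd G\|\leq M$ and $G-F\in W^{1,1}_0(\Om;\BR^m)$.
\end{thm}

The alternative that holds in \eqref{eq:alternative} may change from point to point.

\begin{cor}\label{cor:LO}
A weak solution is stationary and real analytic if it satisfies either of the following conditions almost everywhere.
\begin{itemize}
 \item[(a)] $\|\dd F\|\leq1$.
 \item[(b)] $\|\dd F\|\leq M$, $\rank\dd F\leq r$ with $r\geq2$, and
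 \[
  \ld_1\ld_2\leq\frac{\mu(M)}{\sqrt{r-2+(r-1)\mu(M)^2}}.
 \]
\end{itemize}
\end{cor}

For fixed $M$, the bound in (b) has order $r^{-1/2}$, whereas \eqref{eq:CL} allows only $r^{-1}$. Part (a) is close in spirit to the work of Lee and Wang \cite{LW}, who used the convexity of area to prove stability and uniqueness within the class of distance-decreasing maps; see also \cite{LOT,LYZ}. Once stationarity is known, regularity follows by familiar arguments based on Wang's Bernstein theorem \cite{Wang}, as in \cite{TW}. Li and Zhou \cite[Theorem~4.13]{LZ} give such an argument for strictly length-decreasing maps, starting from the first variation of the graph. The issue in Theorem~\ref{thm:LO} is to obtain stationarity from \eqref{eq:weak} alone.

Our next result places no restriction on the slope, topology or orientability of the competitor. Given a compact set $\Gamma\subset\BR^{n+m}$, say that an $n$-varifold \emph{spans} $\Gamma$ if it is stationary in $\BR^{n+m}\setminus\Gamma$ and has bounded support. We do not assume that it is rectifiable.

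\begin{thm}\label{thm:unique}
Let $\Om\subset\BR^n$ be a bounded convex domain. Let $F:\overline\Om\to\BR^m$ be a weak solution with Lipschitz constant at most $\ld<1$. Let $U=\Om$ in case \textup{(a)} and $U=B_{\sqrt{1-\ld^2}\,R}$ in case \textup{(b)}, where the cases are:
\begin{itemize}
 \item[(a)] $B_\rho\subset\Om\subset B_R$ and $\ld^2\leq\rho/(\rho+2R)$;
 \item[(b)] $\Om=B_R$.
\end{itemize}
Then every varifold spanning the graph of $F|_{\pl U}$ is supported in $\Gamma_F$. The graph of $F|_U$ is the unique minimizer of mass among compactly supported integral currents with its boundary.
\end{thm}

On a ball, condition (a) reads $\ld\leq1/\sqrt3$. No constant depends on $n$ or $m$, and $\CS(\ld)$ may be arbitrarily large. The theorem also gives a dimension-free scale for the local minimality of minimal submanifolds; compare \cite{LM,TW}.

\begin{cor}\label{cor:radius}
Let $\Sigma$ be a complete immersed minimal submanifold of Euclidean space with $|\sdf(u,w)|\leq|u||w|$ for all tangent vectors $u,w$. Then every point has a neighborhood in $\Sigma$ that is a graph over the tangent ball of radius $1/2$ and is the unique mass minimizer with its boundary.
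\end{cor}

Theorem~\ref{thm:unique} is proved by applying the maximum principle to $|y-y'|^2-|x-x'|^2$, where $(x,y)$ and $(x',y')$ lie on the two minimal varieties. The infinitesimal version of this quantity is the parallel two-tensor of Tsui and Wang \cite{TsuiWang}. Two-point functions are a standard tool for curves and hypersurfaces \cite{Brendle}, and our choice of frames is analogous to the coupling of Brownian motions \cite{Kendall}. The ingredient needed in higher codimension is Lemma~\ref{lem:frames}.

These results fall short of the statements one would most like to have. We prove neither the Lawson--Osserman conjecture nor minimality over convex domains for all area-decreasing maps. Theorem~\ref{thm:comass} is sharp, but we make no such claim for Theorems~\ref{thm:LO} and~\ref{thm:unique}.

The paper proceeds as follows. Section~\ref{sec:form} rewrites the form in terms of the area integrand, and Section~\ref{sec:algebra} contains two algebraic inequalities. Theorem~\ref{thm:comass} is proved in Section~\ref{sec:criterion}, Theorem~\ref{thm:LO} in Section~\ref{sec:weak}, and Theorem~\ref{thm:unique} in Section~\ref{sec:unique}.

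\section{The Differential Form and the Area Integrand}\label{sec:form}

Let $A$ be an $m\times n$ matrix with singular values $\ld_i$, and put $g=I+A^TA$. Matrices carry the inner product $\langle A,B\rangle=\tr(A^TB)$ and the corresponding norm $|A|$. We have
\begin{equation}\label{eq:P}
 \log v(A)=\sum_i\ell(\ld_i),\qquad
 P(A)=v(A)Ag^{-1},\qquad
 A^TP(A)=v(A)(I-g^{-1}).
\end{equation}
In singular value coordinates for $A$, the matrix $P(A)$ is diagonal with entries $v(A)\ell'(\ld_i)$, where $\ell'(t)=t/(1+t^2)$. In particular, $\langle P(A),A\rangle=v(A)\CS(\ld)$.

In the same coordinates, the expression \cite[(3.2)]{TW} for the form gives
\begin{equation}\label{eq:graph-formula}
 \Ta_A(\Gamma_B)
 =\frac{v(A)}{v(B)}\Bigl(1-\CS(\ld)+\sum_i\ell'(\ld_i)B_{ii}\Bigr)
 =\frac{v(A)+\langle P(A),B-A\rangle}{v(B)};
\end{equation}
see also \cite[Section~2]{CL}. Define the Weierstrass excess
\begin{equation}\label{eq:excess}
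 \mathcal E(A,B)=v(B)-v(A)-\langle P(A),B-A\rangle
 =v(B)\bigl(1-\Ta_A(\Gamma_B)\bigr).
\end{equation}
Thus $\|\Ta_A\|_M\leq1$ means that $\mathcal E(A,B)\geq0$ whenever $\|B\|\leq M$. The theorem of Chen and Lien \cite[Theorem~1.1]{CL}, applied to the linear map $A$, shows that
\begin{equation}\label{eq:CL-excess}
 \CS(\ld)\leq1\quad\Longrightarrow\quad\mathcal E(A,B)\geq0\ \text{ for every }B.
\end{equation}

\section{Inequalities in Matrix Algebra}\label{sec:algebra}

\subsection{A Tangent Line Inequality}

Since $\ell''(t)=(1-t^2)/(1+t^2)^2$, the function $\ell$ is strictly convex on $[0,1]$ and strictly concave on $[1,\infty)$. Fix $M\geq1$ and set
\[
 D(a)=\ell(M)-\ell(a)-\ell'(a)(M-a),\qquad 0\leq a\leq1.
\]

\begin{lem}\label{lem:tangent}
The function $D$ is strictly decreasing and has a unique zero $\mu(M)$. This zero satisfies $\mu(M)\geq\ell(M)/M$, and $\mu(M)=1$ if and only if $M=1$. Moreover,
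\begin{equation}\label{eq:tangent}
 \ell(b)\geq\ell(a)+\ell'(a)(b-a)
 \qquad\text{for }0\leq a\leq\mu(M),\quad0\leq b\leq M.
\end{equation}
\end{lem}

\begin{proof}
We have $D'(a)=-\ell''(a)(M-a)<0$ for $a<1$, and $D(0)>0$. By concavity, $D(1)\leq0$, with equality exactly when $M=1$. This gives the unique zero.

Convexity gives $\ell(a)\leq a\ell'(a)$ on $[0,1]$. Hence
\[
 D(a)\geq\ell(M)-\ell'(a)M\geq\ell(M)-aM,
\]
which proves the lower bound for $\mu(M)$.

For fixed $a\leq\mu(M)$, consider the difference of the two sides of \eqref{eq:tangent} as a function of $b$. It is nonnegative on $[0,1]$ by convexity. It is concave on $[1,M]$, and its value at $M$ is $D(a)\geq0$. It is therefore nonnegative on $[0,M]$.
\end{proof}

\subsection{Matching the Frames of Two Planes}

Let $\Pi_x$ and $\Pi_y$ be the orthogonal projections of $\BR^n\oplus\BR^m$ onto its two factors, and put $J=\Pi_x-\Pi_y$. A \emph{frame} of an $n$-plane is an $(n+m)\times n$ matrix whose columns form an orthonormal basis of that plane. The next lemma says that any two $n$-planes have frames that differ at least as much vertically as horizontally.

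\begin{lem}\label{lem:frames}
Let $E$ be a frame of an $n$-plane. Every $n$-plane has a frame $E'$ such that $|\Pi_x(E-E')|\leq|\Pi_y(E-E')|$. Equivalently,
\begin{equation}\label{eq:frames}
 \tr(E^TJE)+\tr(E'^TJE')\leq2\tr(E^TJE').
\end{equation}
\end{lem}

\begin{proof}
Changing the frame $E'$ multiplies $N=E^TJE'$ on the right by an orthogonal matrix. By the polar decomposition, we can choose $E'$ so that $N$ is symmetric and positive semidefinite. Put $W_\pm=E\pm JE'$. Since $J$ is an orthogonal involution,
\[
 W_+^TW_-=N^T-N=0,\qquad W_\pm^TW_\pm=2(I\pm N).
\]
Let $\Pi_\pm$ be the orthogonal projection onto the range of $W_\pm$. The two ranges are orthogonal, so $\Pi_++\Pi_-\leq I$. Since $N\geq0$, the projection $\Pi_+$ has rank $n$, and
\[
 W_+W_+^T\geq2\Pi_+,\qquad W_-W_-^T\leq2\Pi_-.
\]
Now $\Pi_x(E-E')=\Pi_xW_-$ and $\Pi_y(E-E')=\Pi_yW_+$. Using $\tr\Pi_x=\tr\Pi_+=n$, we obtain
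\[
 |\Pi_xW_-|^2
 \leq2\tr(\Pi_x\Pi_-)
 \leq2\bigl(n-\tr(\Pi_x\Pi_+)\bigr)
 =2\tr(\Pi_y\Pi_+)
 \leq|\Pi_yW_+|^2.
\]
This says that $\tr\bigl((E-E')^TJ(E-E')\bigr)\leq0$, which expands to \eqref{eq:frames}.
\end{proof}

\section{The Restricted Comass Criterion}\label{sec:criterion}

We now prove Theorem~\ref{thm:comass}. For matrices $A$ and $B$ of the same size, put
\[
 \xi=\frac{\langle P(A),B-A\rangle}{v(A)},
 \qquad\text{so that}\qquad
 \Ta_A(\Gamma_B)=\frac{v(A)}{v(B)}(1+\xi).
\]

\subsection{Sufficiency}

Suppose that $\|A\|\leq\mu(M)$ and $\|B\|\leq M$. List the singular values $\ld_i$ of $A$ and $b_i$ of $B$ in nonincreasing order. The function $\ell'$ is increasing on $[0,1]$, so the singular values $v(A)\ell'(\ld_i)$ of $P(A)$ are also in nonincreasing order. Von Neumann's trace inequality and \eqref{eq:tangent} give
\[
 \xi\leq\sum_i\ell'(\ld_i)(b_i-\ld_i)
 \leq\sum_i\bigl(\ell(b_i)-\ell(\ld_i)\bigr)
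 =\log\frac{v(B)}{v(A)}.
\]
Since $1+\xi\leq e^\xi$, it follows that $\Ta_A(\Gamma_B)\leq1$.

\subsection{Necessity}

Suppose that $\mu(M)<\ld\leq M$. Then $M>1$ and $\mu(M)<1$. Choose $a$ with $\mu(M)<a\leq\min\{\ld,1\}$, so that $D(a)<0$. For large $r$, define $b_r\in(0,a)$ by
\[
 (r-1)\bigl(\ell(a)-\ell(b_r)\bigr)=\ell(M)-\ell(a),
\]
and consider the $r\times r$ matrices $A=aI$ and $B=\diag(M,b_r,\ldots,b_r)$. By construction $v(A)=v(B)$. As $r\to\infty$ we have $b_r\to a$, and hence
\[
 (r-1)\ell'(a)(a-b_r)\longrightarrow\ell(M)-\ell(a).
\]
Therefore
\[
 \xi=\ell'(a)(M-a)-(r-1)\ell'(a)(a-b_r)\longrightarrow-D(a)>0.
\]
Thus $\Ta_A(\Gamma_B)=1+\xi>1$ for large $r$. This completes the proof of Theorem~\ref{thm:comass}.

\section{Weak Solutions}\label{sec:weak}

Let $F$ be as in Theorem~\ref{thm:LO}, and write $A=\dd F$. By Theorem~\ref{thm:comass} and \eqref{eq:CL-excess}, for almost every $x$,
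\begin{equation}\label{eq:E-positive}
 \mathcal E(A(x),B)\geq0\qquad\text{whenever }\|B\|\leq M.
\end{equation}
Since $P(A)$ is bounded, \eqref{eq:weak} extends to test maps in $W^{1,1}_0$. Thus, if $U\subset\Om$ is bounded and open, and $G-F\in W_0^{1,1}(U;\BR^m)$ has bounded derivative, then
\begin{equation}\label{eq:area-difference}
 \int_Uv(\dd G)-\int_Uv(A)=\int_U\mathcal E(A,\dd G).
\end{equation}
Together with \eqref{eq:E-positive}, this proves the last assertion of Theorem~\ref{thm:LO}.

\subsection{Stationarity}

A horizontal variation of $F$ need not obey the bound $\|\dd F\|\leq M$. The following argument shows that the resulting error is negligible.

\begin{prop}\label{prop:stationary}
The graph $\Gamma_F$ is stationary in $\Om\times\BR^m$.
\end{prop}

\begin{proof}
Let $X\in C_c^\infty(\Om;\BR^n)$, and choose an open set $U\Subset\Om$ containing its support. For small $|t|$, the map $\phi_t=\mathrm{id}+tX$ is a diffeomorphism of $U$. Put
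\[
 F_t=F\circ\phi_t,\qquad B_t=A\circ\phi_t,\qquad a(t)=\int_Uv(\dd F_t).
\]
Then $\dd F_t=B_t(I+t\,\dd X)$ and $\|B_t\|\leq M$ almost everywhere. Since $v$ is smooth and all the matrices are bounded, Taylor's formula gives
\[
 \mathcal E(A,\dd F_t)
 =\mathcal E(A,B_t)+t\,\langle P(B_t)-P(A),B_t\,\dd X\rangle+O(t^2),
\]
uniformly on $U$. The first term is nonnegative by \eqref{eq:E-positive}. The integral of the second is $o(|t|)$, because $B_t\to A$ in $L^1(U)$. By \eqref{eq:area-difference},
\begin{equation}\label{eq:one-sided}
 a(t)\geq a(0)-o(|t|).
\end{equation}

On the other hand, a change of variables gives
\[
 a(t)=\int_Uv\bigl(A\cdot(\dd\phi_t\circ\phi_t^{-1})\bigr)\det\dd(\phi_t^{-1}).
\]
Hence $a$ is differentiable, and \eqref{eq:one-sided} forces $a'(0)=0$. By \eqref{eq:P},
\begin{equation}\label{eq:inner}
 0=a'(0)=\int_U\bigl(\langle P(A),A\,\dd X\rangle-v(A)\dv X\bigr)
 =-\int_Uv(A)\,g^{ij}\pl_iX^j.
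\end{equation}
By approximation, \eqref{eq:inner} holds for every compactly supported Lipschitz $X$.

Finally, let $Y$ be a smooth vector field with compact support in $\Om\times\BR^m$, and write $Y(x,F(x))=(X(x),\varphi(x))$. Then
\[
 \int_{\Gamma_F}\dv_{\Gamma_F}Y
 =\int_\Om v(A)\,g^{ij}\bigl(\pl_iX^j+\langle\pl_i\varphi,\pl_jF\rangle\bigr)=0
\]
by \eqref{eq:inner} and \eqref{eq:weak}.
\end{proof}

\subsection{Regularity}

Each alternative in \eqref{eq:alternative} implies $\ld_1\ld_2\leq1$. Theorem~\ref{thm:LO} therefore follows from the next statement. It is known; compare \cite{Wang,DJX} and \cite[Section~5]{TW}. We give the argument in order to cover the case $\ld_1\ld_2=1$. For the monotonicity formula and Allard's theorems, see \cite{Simon}.

\begin{prop}\label{prop:regular}
Let $F$ be a locally Lipschitz map whose graph is stationary. If $\ld_1\ld_2\leq1$ almost everywhere, then $F$ is real analytic.
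\end{prop}

\begin{proof}
Fix $x_0$. Along a sequence $\sigma\to0$, the maps $\sigma^{-1}\bigl(F(x_0+\sigma x)-F(x_0)\bigr)$ converge locally uniformly to a Lipschitz map $G:\BR^n\to\BR^m$. Their $2\times2$ minors converge weakly, and the operator norm is convex. Hence $G$ also satisfies $\ld_1\ld_2\leq1$.

By Allard's compactness theorem, a subsequence of the graphs converges to a stationary integral varifold $V$ supported in $\Gamma_G$. Let $j(T)$ be the absolute Jacobian of $\Pi_x$ on an $n$-plane $T$. The identity
\[
 \int\psi(x)\,j(T)\,\dd V=\int\psi\,\dd x,\qquad\psi\in C_c(\BR^n),
\]
passes from the graphs to the limit. It follows that $V$ is $\Gamma_G$ with multiplicity one. By monotonicity, $V$ is a cone, so $G$ is positively homogeneous of degree one. If $G$ is linear, then $F$ is $C^{1,\alpha}$ near $x_0$ by Allard's regularity theorem, and hence analytic there \cite{Morrey}.

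Suppose that $F$ has a singular point. Then some such $G$ is nonlinear. Let $L$ be the subspace of those $z$ for which $G(x+tz)=G(x)+tG(z)$ for all $x$ and $t$. If $G$ is singular at a point outside $L$, blowing up at that point gives another nonlinear map of the same kind, with a larger subspace $L$. We may thus assume that $G$ is smooth on $\BR^n\setminus L$. If $L$ had codimension one, then $\Gamma_G$ would consist of two half-planes, and stationarity would make it a plane. So $L$ has codimension at least two, and $\BR^n\setminus L$ is connected.

By adding zero components, assume that $m\geq n$. Let $h_{\alpha jk}$ be the second fundamental form of $\Gamma_G$ in singular value frames, with normal index $\alpha$. By \cite[Proposition~2.1]{Wang}, also recorded in \cite[Section~2]{DJX},
\[
 \Delta\log v
 =\sum_{\alpha,j,k}h_{\alpha jk}^2+\sum_{i,k}\ld_i^2h_{iik}^2
 +\sum_k\sum_{i\neq j}\ld_i\ld_j\,h_{ijk}h_{jik}.
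\]
For $0\leq c\leq1$ we have $s^2+t^2+2cst\geq\frac12(s+t)^2$. Therefore
\begin{equation}\label{eq:subharmonic}
 \Delta\log v\geq
 \sum_{\alpha>n}\sum_{j,k}h_{\alpha jk}^2+\sum_{i,k}h_{iik}^2
 +\frac12\sum_k\sum_{i<j}(h_{ijk}+h_{jik})^2.
\end{equation}
The function $\log v(\dd G)$ is invariant under dilations and under translations by $L$, so it attains its maximum on $\BR^n\setminus L$. By the strong maximum principle it is constant, and the right side of \eqref{eq:subharmonic} vanishes. Thus $h_{\alpha jk}=0$ for $\alpha>n$, while $h_{ijk}$ is skew in its first two indices and symmetric in its last two. Such a tensor is zero. Hence $G$ is linear, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LO}]
Part (a) is the case $M=1$ of Theorem~\ref{thm:LO}. For (b), let $K$ be the stated bound on $\ld_1\ld_2$, and consider a point where $\ld_1>\mu(M)$. There $\ld_j\leq K/\ld_1$ for $j\geq2$, so
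\[
 \CS(\ld)\leq\frac{\ld_1^2}{1+\ld_1^2}+\frac{(r-1)K^2}{\ld_1^2+K^2}.
\]
The right side is at most one exactly when
\[
 K^2\leq\frac{\ld_1^2}{r-2+(r-1)\ld_1^2}.
\]
This holds because the last fraction is nondecreasing in $\ld_1$ and equals $K^2$ at $\ld_1=\mu(M)$. Thus \eqref{eq:alternative} is satisfied.
\end{proof}

\section{A Uniqueness Phenomenon}\label{sec:unique}

Throughout this section, $V$ is an $n$-varifold spanning a nonempty compact set $\Gamma$, and $Z$ is the compact set $\spt V\cup\Gamma$.

\subsection{A Two-Point Maximum Principle}

We use the following standard property of stationary varifolds; see White \cite{White}.

\begin{lem}\label{lem:one-point}
Let $u$ be smooth near $q_0\in Z\setminus\Gamma$, and suppose that $u|_Z$ has a local maximum at $q_0$. Then $\tr_TD^2u(q_0)\leq0$ for some $n$-plane $T$. In particular, $Z$ lies in the convex hull of $\Gamma$.
\end{lem}

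\begin{proof}
Suppose not. After subtracting $|q-q_0|^4$ from $u$, we may assume that on a small closed ball about $q_0$, disjoint from $\Gamma$, the maximum is strict and $\tr_TD^2u>0$ for every $T$. Choose $c$ slightly less than $u(q_0)$. Then the vector field $\nabla\bigl((u-c)_+^3\bigr)$ vanishes near the part of $Z$ on the boundary of the ball, so it can be cut off and used as a variation. Its divergence along $T$ is
\[
 3(u-c)_+^2\tr_TD^2u+6(u-c)_+|\nabla^Tu|^2.
\]
This is nonnegative, and it is positive near $q_0$, contradicting stationarity.

For the last assertion, apply the first to a linear function plus $\varepsilon|q|^2$, and let $\varepsilon\to0$.
\end{proof}

For $p=(x,y)$ and $q=(x',y')$, define
\[
 \Phi(p,q)=|y-y'|^2-|x-x'|^2=-\langle J(p-q),p-q\rangle.
\]

\begin{prop}\label{prop:two-point}
Let $\Gamma'\subset\Sigma\subset\BR^{n+m}$ be compact sets such that $\Sigma\setminus\Gamma'$ is a smooth $n$-dimensional minimal submanifold. Then the maximum of $\Phi$ on $\Sigma\times Z$ is attained on $(\Gamma'\times Z)\cup(\Sigma\times\Gamma)$.
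\end{prop}

\begin{proof}
Suppose not. Then, for a small $\varepsilon>0$, the function $\Phi(p,q)+\varepsilon|q|^2$ attains its maximum on $\Sigma\times Z$ at a pair $(p_0,q_0)$ with $p_0\notin\Gamma'$ and $q_0\notin\Gamma$.

Let $X$ parametrize $\Sigma$ by normal coordinates centered at $p_0$. Then $E=\dd X(0)$ is a frame of $T_{p_0}\Sigma$, and $\sum_i\pl_i^2X(0)=0$ by minimality. The Hessian of $t\mapsto\Phi(X(t),q_0)$ at $t=0$ is $-2K$, where
\[
 K_{ij}=(E^TJE)_{ij}+\langle J(p_0-q_0),\pl_i\pl_jX(0)\rangle.
\]
Maximality and minimality give, respectively,
\begin{equation}\label{eq:K}
 K\geq0,\qquad\tr K=\tr(E^TJE).
\end{equation}

Fix $0<\delta<\varepsilon$, and put $K_\delta=K+\delta I$ and $L=K_\delta^{-1}E^TJ$. The function
\[
 u(q)=\Phi\bigl(X(L(q-q_0)),q\bigr)+\varepsilon|q|^2
\]
is smooth near $q_0$, and $u|_Z$ has a local maximum at $q_0$. Since $K\leq K_\delta$, for every vector $w$ we have
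\begin{align*}
 \tfrac12D^2u(q_0)(w,w)
 &=-\langle KLw,Lw\rangle+2\langle E^TJw,Lw\rangle-\langle Jw,w\rangle+\varepsilon|w|^2\\
 &\geq|K_\delta^{-1/2}E^TJw|^2-\langle Jw,w\rangle+\varepsilon|w|^2.
\end{align*}

Let $T$ be any $n$-plane. Choose a frame $E'$ of $T$ as in Lemma~\ref{lem:frames}, and put $N=E^TJE'$. Expanding $|K_\delta^{-1/2}N-K_\delta^{1/2}|^2\geq0$ gives
\[
 |K_\delta^{-1/2}N|^2\geq2\tr N-\tr K_\delta.
\]
Sum the Hessian inequality over the columns of $E'$. By \eqref{eq:K} and \eqref{eq:frames},
\[
 \tfrac12\tr_TD^2u(q_0)
 \geq2\tr N-\tr(E^TJE)-\tr(E'^TJE')+n(\varepsilon-\delta)>0.
\]
Since $T$ was arbitrary, this contradicts Lemma~\ref{lem:one-point}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

By Corollary~\ref{cor:LO}, the map $F$ is analytic in $\Om$. We may assume that $\ld>0$; if $\ld=0$, the assertion about varifolds is the convex hull property. Let $\Gamma$ be the graph of $F|_{\pl U}$. By Lemma~\ref{lem:one-point}, we have $Z\subset\overline U\times\BR^m$. To prove that $Z\subset\Gamma_F$, it suffices to show that
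\begin{equation}\label{eq:goal}
 \Phi\leq0\quad\text{on }\Gamma_F\times Z.
\end{equation}
Indeed, for $q=(x',y')\in Z$, the choice $p=(x',F(x'))$ then gives $y'=F(x')$.

We write $s=|x-x'|$ and $\eta=|y-y'|$, and we use the elementary inequality
\begin{equation}\label{eq:elementary}
 (\ld s+b)^2-s^2\leq\frac{b^2}{1-\ld^2}.
\end{equation}

\subsubsection*{Case \textup{(a)}}

Translate vertically so that $F(0)=0$. For $\kappa\geq1$, let $\Sigma_\kappa=\kappa\Gamma_F$. This is the minimal graph of the $\ld$-Lipschitz map $F_\kappa(x)=\kappa F(x/\kappa)$ over $\kappa\overline\Om$. The function
\[
 \omega(\kappa)=\max_{\Sigma_\kappa\times Z}\Phi
\]
is continuous. For $\kappa>1$, set
\[
 \alpha(\kappa)=\frac{4\ld^2R^2(\kappa-1)^2}{\kappa^2(1-\ld^2)},
 \qquad
 \beta(\kappa)=\frac{(1-\ld^2)\rho^2(\kappa-1)^2}{\ld^2}.
\]
The hypothesis says that $2\ld^2R\leq(1-\ld^2)\rho$, and hence $\alpha(\kappa)<\beta(\kappa)$. We claim that
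\begin{equation}\label{eq:gap}
 \omega(\kappa)\leq\alpha(\kappa)\quad\text{or}\quad\omega(\kappa)\geq\beta(\kappa)
 \qquad\text{for every }\kappa>1.
\end{equation}
We may assume that $\omega(\kappa)>0$. By Proposition~\ref{prop:two-point}, the maximum is attained at a pair $(p,q)$ with $q\in\Gamma$ or $x\in\pl(\kappa\Om)$.

Suppose first that $q\in\Gamma$, so that $y'=F(x')$. We have
\[
 |F_\kappa(x')-F(x')|
 \leq(\kappa-1)|F(x'/\kappa)|+|F(x'/\kappa)-F(x')|
 \leq\frac{2\ld R(\kappa-1)}{\kappa}.
\]
Thus $\eta\leq\ld s+2\ld R(\kappa-1)/\kappa$, and \eqref{eq:elementary} gives $\omega(\kappa)\leq\alpha(\kappa)$.

Suppose next that $x\in\pl(\kappa\Om)$. By convexity,
\[
 \kappa\overline\Om=\overline\Om+(\kappa-1)\overline\Om\supset\overline\Om+B_{(\kappa-1)\rho},
\]
so $s\geq(\kappa-1)\rho$. Also $\eta>s$, because the maximum is positive. Move $x$ a small distance $\tau$ toward $x'$, keeping $p$ on $\Sigma_\kappa$. The new value of $\Phi$ is at least $(\eta-\ld\tau)^2-(s-\tau)^2$. Maximality therefore forces $s\leq\ld\eta$. It follows that
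\[
 \omega(\kappa)=\eta^2-s^2\geq\frac{1-\ld^2}{\ld^2}\,s^2\geq\beta(\kappa).
\]
This proves \eqref{eq:gap}.

The function $\omega$ is bounded above. Indeed, $|y'|\leq\ld R$ by the convex hull property, and $|y|\leq\ld|x|\leq\ld(s+R)$, so \eqref{eq:elementary} applies with $b=2\ld R$. Since $\beta(\kappa)\to\infty$, the first alternative in \eqref{eq:gap} holds for large $\kappa$. By continuity and the strict inequality $\alpha<\beta$, it holds for all $\kappa>1$. Letting $\kappa\to1$ gives \eqref{eq:goal}.

\subsubsection*{Case \textup{(b)}}

Put $R_0=\sqrt{1-\ld^2}\,R$, and suppose that \eqref{eq:goal} fails. Since $F$ is $1$-Lipschitz, we have $\Phi\leq0$ on $\Gamma_F\times\Gamma$. By Proposition~\ref{prop:two-point}, there is a pair $(p,q)$ with $|x|=R$ and $\eta>s$.

Write $q$ as a convex combination $\sum_it_i(z_i,F(z_i))$ with $|z_i|=R_0$. Then
\[
 s^2<\eta^2\leq\ld^2\sum_it_i|z_i-x|^2=\ld^2\bigl(R_0^2-|x'|^2+s^2\bigr).
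\]
Solving for $s$ and using the Cauchy--Schwarz inequality, we find
\[
 R\leq|x'|+s
 <|x'|+\frac{\ld}{\sqrt{1-\ld^2}}\sqrt{R_0^2-|x'|^2}
 \leq\frac{R_0}{\sqrt{1-\ld^2}}=R.
\]
This contradiction proves \eqref{eq:goal}.

\subsubsection*{Minimality}

Let $T_0$ be the integral current given by the graph of $F|_U$. By the Federer--Fleming theorem \cite{Simon}, there is a compactly supported integral current of least mass with boundary $\pl T_0$. Let $T$ be any such minimizer. Its associated varifold spans $\Gamma$, so $\spt T\subset\Gamma_F$.

The projection $\Pi_x$ is bi-Lipschitz on $\Gamma_F$. It sends $T-T_0$ to a compactly supported $n$-cycle in $\BR^n$, which vanishes by the constancy theorem. Hence $T=T_0$. This completes the proof of Theorem~\ref{thm:unique}.

\subsection{A Minimizing Radius}

\begin{proof}[Proof of Corollary~\ref{cor:radius}]
Place the given point at the origin, with tangent plane $\BR^n\times\{0\}$. Along a unit speed curve in $\Sigma$ starting there, the bound on $\sdf$ shows that the largest angle between the tangent plane and $\BR^n\times\{0\}$ at time $t$ is at most $t$.

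Suppose that a neighborhood of the origin is the graph of a map $F$ over $B_\sigma$, where $\sigma\leq1/2$. Parametrize the lift of a radial segment by arclength $t$. Its projection has speed at least $\cos t$ for $t\leq\pi/2$, so the point over $x$ is reached at a time $t\leq\arcsin|x|\leq\pi/6$. Hence
\[
 \|\dd F\|\leq\tan(\pi/6)=1/\sqrt3\quad\text{on }B_\sigma.
\]
By completeness and the inverse function theorem, the graph extends over a larger ball. It therefore extends over $\overline B_{1/2}$ with the same bound, and Theorem~\ref{thm:unique}(a) applies with $\rho=R=1/2$.
\end{proof}

\end{document}
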